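# Exact Goos-Hänchen shifts and Wigner time delays of 2D quantum vortices and their sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the centroid shifts and time delays of a 2D Laguerre-Gaussian vortex wavepacket scattered by an arbitrary planar potential barrier, without the paraxial approximation. The results hold for any topological charge $\ell$, ellipticity, and angle of incidence, and they stay finite where the known formulae diverge. They imply a universal limit: no barrier can move the centroid along the interface as far as the peak of the incident packet's own projected density. This limit is sharp and grows as $\sqrt{|\ell|}$. We also determine the largest shift attainable at a prescribed scattering probability. Finally, we obtain closed-form expressions for the shifts at the critical angle of a step potential and near transmission resonances.

## 1. Introduction

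A wavepacket scattered by a planar interface does not exactly follow the classical ray. It acquires a lateral Goos-Hänchen (GH) shift [1, 2] and a Wigner time delay [3], as well as changes in its mean direction and energy [4]. A phase vortex adds contributions that reverse with the topological charge $\ell$. These are known for optical vortex beams [5–7] and spatiotemporal vortex pulses [8, 9].

Mazanov and Bliokh [10] calculated such contributions for 2D Schrödinger vortices at step, delta-function, and rectangular barriers. Their formulae are of first order in the spectral width and require a packet much larger than the barrier. They grow linearly with $\ell$ and diverge at the critical angle and at zeros of the reflection amplitude. Thus they fail where the effect is strongest, and they leave open how large it can be.

Parts of this question have been studied in other settings. Critical incidence is well understood for Gaussian beams and packets [11–14], and strong deformations of optical vortex beams have been reported there [15]. Near a zero of the scattering amplitude, weak-measurement theory gives finite maximal shifts and delays [16, 17], also for vortex beams [18]. These maxima rest on low-order expansions of the amplitude, so they do not constrain a general scatterer. Recently, Mei and Yang [19] wrote an exact integral for the displacement of a spatiotemporal vortex with $\ell=\pm1$ at a temporal boundary, and noted a trade-off between displacement and efficiency in their model.

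Here we solve the problem of Ref. [10] for an arbitrary barrier and then optimize over all barriers. First, we reduce all shifts exactly to one-dimensional integrals with explicit kernels, Eqs. (17)–(20). Second, we derive the least upper bound on the vortex-induced shift and delay, Eqs. (28) and (29), and the optimal trade-off with the scattering probability, Eq. (32). These bounds are the main result. Third, we replace the divergences by finite laws valid for every $\ell$, Eqs. (38)–(42). To our knowledge, the bounds and the critical-angle laws for vortices are new.

## 2. Plane waves and Laguerre-Gaussian vortices

### 2.1. Schrödinger equation. Scattering amplitudes

In units $\hbar=1$ and for unit mass, the wavefunction obeys

$$
i\,\partial_t\psi=\left[-\tfrac12\nabla^2+V(x)\right]\psi . \tag{1}
$$

The real potential tends to $0$ as $x\to-\infty$ and to $V_\infty\ge0$ as $x\to+\infty$. It approaches these limits fast enough for the usual scattering states to exist. Its shape and width are otherwise arbitrary.

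We write $\kappa\equiv k_x>0$ for the normal wavenumber of a plane wave incident from the left. Scattering conserves $k_y$ and changes $\kappa$ to $-\kappa$ or to $\kappa_t=\sqrt{\kappa^2-2V_\infty}$. Since Eq. (1) separates, the flux-normalized amplitudes $R$ and $T$ *depend only on $\kappa$*. They satisfy $|R|^2+|T|^2=1$, with $T=0$ when $\kappa_t$ is imaginary. For example, a sharp step at $x=0$ has, above threshold,

$$
R=\frac{\kappa-\kappa_t}{\kappa+\kappa_t},\qquad T=\frac{2\sqrt{\kappa\kappa_t}}{\kappa+\kappa_t}. \tag{2}
$$

Whenever we differentiate the amplitudes, we assume them smooth for $\kappa>0$, apart from the branch point at $\kappa_t=0$. This covers all barriers considered in Ref. [10].

### 2.2. The vortex wavepacket and its projected density

Let the frame $(X,Y)$ be rotated by the angle of incidence $\theta\in[0,\pi/2)$ with respect to $(x,y)$, and put $n=|\ell|$, $s={\rm sgn}\,\ell$. We use the incident spectrum of Ref. [10],

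$$
\tilde\psi\propto\left[\gamma(k_X-k_0)+i s k_Y\right]^{n}\exp\left\{-\frac{\Delta^2}{4}\left[\gamma^2(k_X-k_0)^2+k_Y^2\right]\right\}. \tag{3}
$$

It describes a free packet of width $\Delta$ and length $\gamma\Delta$, focused at the origin at $t=0$.

The calculation becomes simple in variables that make the vortex circular and have one axis along $\kappa$. We define

$$
g=\sqrt{\cos^2\theta+\gamma^2\sin^2\theta},\quad \sigma=\frac{\sqrt2\,g}{\gamma\Delta},\quad b=\frac{g\Delta}{\sqrt2},\quad \beta=\frac{(1-\gamma^2)\sin\theta\cos\theta}{g^2}, \tag{4}
$$

$$
q+ip=\frac{\Delta}{\sqrt2}\,\frac{\cos\theta+i\gamma\sin\theta}{g}\,\left[\gamma(k_X-k_0)+ik_Y\right]. \tag{5}
$$

Substitution into $\kappa=k_X\cos\theta-k_Y\sin\theta$ and $k_y=k_X\sin\theta+k_Y\cos\theta$ gives

$$
\kappa=\kappa_0+\sigma q,\qquad k_y=k_0\sin\theta+\beta\sigma q+p/b,\qquad \kappa_0=k_0\cos\theta . \tag{6}
$$

With $\rho^2=q^2+p^2$, the normalized density and the phase of the spectrum are

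$$
|\tilde\psi|^2d^2k=\frac{\rho^{2n}e^{-\rho^2}}{\pi\,n!}\,dq\,dp,\qquad \Phi=\ell\arg(q+ip)+{\rm const}. \tag{7}
$$

Integrating over $p$ yields the *projected density*

$$
w_n(q)=\int\frac{\rho^{2n}e^{-\rho^2}}{\pi\,n!}\,dp=\frac{e^{-q^2}}{\sqrt\pi}\sum_{j=0}^n\frac{(1/2)_{n-j}}{(n-j)!\,j!}\,q^{2j}, \tag{8}
$$

where $(c)_j=\Gamma(c+j)/\Gamma(c)$.

This function also has a meaning in real space. At $t=0$, the Fourier transform of Eq. (3) has the same circular density (7) in the variables $\sqrt2\,(X/\gamma,Y)/\Delta$. The coordinate $y=X\sin\theta+Y\cos\theta$ is $b$ times the projection of these variables on a unit vector. Hence $w_n(y/b)/b$ is the probability density of the incident packet along the barrier.

Summing under the integral in Eq. (8) gives the generating function

$$
\sum_{n\ge0}v^nw_n(q)=\frac{e^{-(1-v)q^2}}{\sqrt{\pi(1-v)}}. \tag{9}
$$

Its derivatives with respect to $q$ and $v$ give, with $w_{-1}=0$,

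$$
w_n'=-2q\,(w_n-w_{n-1}),\qquad (n+1)\,w_{n+1}=\left(n+\tfrac12+q^2\right)w_n-q^2w_{n-1}. \tag{10}
$$

We will also need the telescoped form of the first relation, and the second moment:

$$
2q\,w_n=-\sum_{j=0}^n w_j',\qquad \int q^2w_n\,dq=\frac{n+1}{2}. \tag{11}
$$

The spectrum (3) has a tail at $\kappa\le0$, which is not incident from the left. We remove it with a smooth factor $0\le\chi(\kappa)\le1$, equal to $1$ for $\kappa\ge\kappa_0/2$ and to $0$ below some positive $\kappa$. The exact formulae below retain this factor. For $\kappa_0/\sigma\to\infty$ at fixed $n$, its effect is exponentially small.

## 3. Exact shifts and time delays

### 3.1. Arbitrary planar barrier

After the collision, the reflected and transmitted packets move freely. Their spectra are

$$
\tilde\psi^r(-\kappa,k_y)=R\,\chi\,\tilde\psi(\kappa,k_y),\qquad \tilde\psi^t(\kappa_t,k_y)=\sqrt\mu\;T\chi\,\tilde\psi(\kappa,k_y), \tag{12}
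$$

where $\mu=d\kappa/d\kappa_t=\kappa_t/\kappa$. Each centroid follows a straight line $\langle{\bf r}\rangle+\langle{\bf k}\rangle t$. The linear shifts are the intercepts $\langle{\bf r}\rangle=\langle i\partial_{\bf k}\rangle$, which equal minus the mean gradient of the spectral phase.

For either channel, $S=R$ or $T$, we write $S=|S|e^{i\varphi}$ and define

$$
F=\chi^2|S|^2,\qquad P=\int F\,w_n\,dq,\qquad \overline{f}=\frac1P\int f\,F\,w_n\,dq . \tag{13}
$$

Functions of $\kappa$ are evaluated at $\kappa_0+\sigma q$. The number $P$ is the probability of the channel, which we assume to be nonzero.

According to Eqs. (6) and (7),

$$
\frac{\partial\Phi}{\partial k_y}=\ell b\,\frac{q}{\rho^2},\qquad \frac{\partial\Phi}{\partial\kappa}=-\frac{\ell}{\sigma}\frac{p}{\rho^2}-\ell\beta b\,\frac{q}{\rho^2}. \tag{14}
$$

We average these expressions over $p$ at fixed $q$. The barrier does not affect this step, because $S$ is independent of $p$. The term odd in $p$ vanishes. The factor $\rho^{-2}$ lowers the index in Eq. (8) by one, so the average of $\ell q/\rho^2$ is $s\,h_n(q)$, where

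$$
h_n(q)=\frac{q\,w_{n-1}(q)}{w_n(q)},\qquad h_0=0,\qquad h_1=\frac{q}{q^2+1/2}. \tag{15}
$$

Thus the components with a given normal wavenumber are centred at $y=-sb\,h_n(q)$, and the barrier reweights them. This is a Fourier-space counterpart of the "superkick" near a vortex core described by Barnett and Berry [20].

For each channel we introduce three numbers,

$$
m=\overline{h_n},\qquad Q=\overline{q},\qquad d=\overline{\partial_\kappa\varphi}, \tag{16}
$$

which depend on $|\ell|$ but not on its sign. The derivative with respect to the outgoing $k_x$ is $-\partial_\kappa$ in reflection and $\mu\,\partial_\kappa$ in transmission. Therefore

$$
\langle y^{r,t}\rangle=-s\,b\,m^{r,t},\qquad \langle x^r\rangle=d^r-s\beta b\,m^r,\qquad \langle x^t\rangle=-\overline{\mu\,\partial_\kappa\varphi}+s\beta b\;\overline{\mu\,h_n}, \tag{17}
$$

$$
\langle k_y^{r,t}\rangle=k_0\sin\theta+\beta\sigma Q^{r,t},\qquad \langle k_x^r\rangle=-\kappa_0-\sigma Q^r,\qquad \langle k_x^t\rangle=\overline{\kappa_t}. \tag{18}
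$$

The mean energy follows from Eq. (6) in the same way. By Eq. (10), the average of $p^2$ at fixed $q$ is $n+\frac12-qh_n$.

No expansion has been made, and all these quantities are finite. Indeed, $|S|^2\partial_\kappa\varphi={\rm Im}(S^*\partial_\kappa S)$ is regular at zeros of $S$, and its inverse-square-root singularity at threshold is integrable.

To obtain the GH shifts and time delays, we project onto the frames $(X^{r,t},Y^{r,t})$ attached to the outgoing rays, as in Ref. [10]. The longitudinal displacement is $\langle\xi\rangle=-k_0\langle\tau\rangle$. We use the identities $\sin\theta-\beta\cos\theta=\gamma^2g^{-2}\sin\theta$ and $\cos\theta+\beta\sin\theta=g^{-2}\cos\theta$. For reflection (upper signs), and for transmission with $V_\infty=0$ (lower signs), this gives

$$
\langle\tau\rangle=\frac1{k_0}\left(d\cos\theta+s\,m\,\frac{\gamma^2\Delta\sin\theta}{\sqrt2\,g}\right),\qquad \langle Y\rangle=\mp\left(d\sin\theta-s\,m\,\frac{\Delta\cos\theta}{\sqrt2\,g}\right), \tag{19}
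$$

$$
\langle k_Y\rangle=\pm\frac{\sqrt2\,\gamma\sin\theta}{g\Delta}\,Q,\qquad \langle k_X\rangle-k_0=\frac{\sqrt2\cos\theta}{\gamma g\Delta}\,Q . \tag{20}
$$

For refraction, $V_\infty>0$, one instead rotates Eqs. (17) and (18) by the refraction angle and uses the transmitted group velocity.

We call the terms odd in $\ell$ *vortex-induced* and mark them with the subscript $v$. They obey two exact relations. First, comparing packets of neighbouring charges at the same barrier, we have

$$
P_n\,m_n=\int F\,q\,w_{n-1}\,dq=P_{n-1}\,Q_{n-1}. \tag{21}
$$

The linear shift at charge $n$ is thus fixed by the angular shift at charge $n-1$. This is the exact form of the linear–angular coupling found in Refs. [6, 10]. Second, $|R|^2+|T|^2=1$ gives the sum rule

$$
P^r\langle y^r\rangle+P^t\langle y^t\rangle=-sb\int\chi^2q\,w_{n-1}\,dq . \tag{22}
$$

The right-hand side is the first moment of the incident packet, which vanishes apart from the removed tail.

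### 3.2. Paraxial limit and refraction at a step

Let $S$ be smooth and nonzero near $\kappa_0$, and put $L={\rm Re}\,\partial_\kappa\ln S$ at $\kappa_0$. Expanding $F$ as $\sigma\to0$ and using Eq. (11), we find

$$
m=n\sigma L+O(\sigma^3),\qquad Q=(n+1)\sigma L+O(\sigma^3),\qquad d=\partial_\kappa\varphi+O(\sigma^2). \tag{23}
$$

Then $\langle\tau\rangle_v=\ell\gamma L\sin\theta/k_0$ and $\langle Y\rangle_v=\pm\ell\gamma^{-1}L\cos\theta$, while the angular shifts carry the factor $1+|\ell|$. These are the results of Ref. [10] for reflection and for transmission without refraction.

For refraction, the same expansion of Eq. (17) gives, at leading order,

$$
\langle y^t\rangle=-\frac{\ell g^2}{\gamma}L,\qquad \langle x^t\rangle=-\mu\,\partial_\kappa\varphi+\frac{\ell\beta g^2}{\gamma}\left(\mu L+\tfrac12\partial_\kappa\mu\right). \tag{24}
$$

For the step (2), with $\kappa=\kappa_0$, this becomes

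$$
\langle y^t\rangle=-\frac{\ell g^2}{\gamma}\,\frac{(\kappa-\kappa_t)^2}{2\kappa\kappa_t^2},\qquad \langle x^t\rangle=\ell\left(\frac1\gamma-\gamma\right)\sin\theta\cos\theta\left(\frac1{\kappa_t}-\frac1\kappa\right). \tag{25}
$$

Together with $\langle y^r\rangle=2\ell g^2/(\gamma\kappa_t)$, it satisfies the sum rule (22).

Equation (25) corrects the refraction result in the arXiv version of Ref. [10]. At normal incidence, Eqs. (16) and (24) of that work give a shift larger by the factor $(\kappa/\kappa_t)^2$, which is incompatible with the sum rule. The difference comes from the length of the transmitted packet. For a Schrödinger particle it scales with the group velocity, as $\kappa_t/\kappa$, whereas the inverse factor was used there.

## 4. Sharp bounds on the vortex-induced shifts

### 4.1. The largest possible shift

Let $n\ge1$. The number $m$ is an average of the odd function $h_n$ with a non-negative weight, so we need the maximum of $h_n$ on $q>0$. Equations (10) can be rewritten as

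$$
\frac{w_n'}{w_n}=2(h_n-q),\qquad \frac{n}{h_n}+h_{n-1}=\frac{n-1/2}{q}+q . \tag{26}
$$

The definition (15) and the first relation give $h_n'/h_n=1/q+2(h_{n-1}-h_n)$. Eliminating $h_{n-1}$ with the second relation, we obtain a Riccati equation that factorizes:

$$
h_n'=2\,(h_n-q)\left(\frac nq-h_n\right). \tag{27}
$$

The last factor is positive, because $\rho^2>q^2$ in Eq. (8) implies $n\,w_n>q^2w_{n-1}$. Hence $h_n'$ and $w_n'$ both have the sign of $h_n-q$.

This difference is positive at small $q$, where $h_n/q\to n/(n-\frac12)$. It is negative for $q\ge\sqrt n$, where $h_n<n/q\le q$. At any of its positive zeros, its derivative equals $-1$ by Eq. (27). It therefore has exactly one positive zero, which we call $M_n$.

It follows that both $h_n$ and $w_n$ increase on $(0,M_n)$ and decrease on $(M_n,\infty)$, and that $\max h_n=h_n(M_n)=M_n$. In other words, *the maximum value of $h_n$ equals the position of the maximum of $w_n$*. Since the weight $Fw_n$ cannot be concentrated at a single point, $|m|<M_n$, and

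$$
\boxed{\;|\langle y^{r,t}\rangle|<b\,M_{|\ell|}=M_{|\ell|}\,\Delta\sqrt{\frac{\cos^2\theta+\gamma^2\sin^2\theta}{2}}\;} \tag{28}
$$

The points $y=\pm bM_n$ are the two peaks of the incident density $w_n(y/b)/b$. Thus, *for every planar barrier, the scattered centroids lie strictly between the two peaks of the incident packet's profile along the barrier*.

In the cases covered by Eq. (19), the same inequality bounds the vortex-induced delay and GH shift jointly:

$$
\frac{k_0^2\langle\tau\rangle_v^2}{\gamma^2}+\langle Y\rangle_v^2=\frac{m^2\Delta^2}{2}<\frac{M_{|\ell|}^2\Delta^2}{2}. \tag{29}
$$

For $|\ell|=1$, this gives $|\langle Y\rangle_v|<\Delta/2$ and $|\langle\tau\rangle_v|<\gamma\Delta/(2k_0)$. No such bound exists for the phase term $d$, since moving the barrier away increases $d^r$ without limit.

The condition $h_n=q$ means $w_n=w_{n-1}$. By Eq. (9), $M_n$ is therefore the positive root of

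$$
\sum_{j=0}^n\frac{(-1/2)_{n-j}}{(n-j)!\,j!}\,M_n^{2j}=0,\qquad\text{so that}\quad M_1^2=\frac12,\quad M_2^2=\frac{1+\sqrt2}{2}. \tag{30}
$$

To estimate $M_n$ for all $n$, we apply the Cauchy-Schwarz inequality to the integral (8). It gives $(n-1)w_{n-1}^2\le n\,w_nw_{n-2}$, that is, $h_{n-1}\ge(n-1)h_n/n$. Put $A=n/h_n$ at $q=\sqrt{n-1/2}$. The second relation (26) then yields $A+(n-1)/A\le2\sqrt{n-1/2}$, and so $A\le\sqrt{n-1/2}+\sqrt{1/2}$. Since $M_n\ge n/A$,

$$
\sqrt n-\frac1{\sqrt2}<M_n<\sqrt n . \tag{31}
$$

At fixed $\Delta$, the linear growth with $\ell$ predicted by Eq. (23) must therefore give way to growth no faster than $\sqrt{|\ell|}$.

The constant $M_n$ cannot be lowered. Consider a weak grating $V=\varepsilon\cos2Kx$ on $0<x<a$, with $K=\kappa_0+\sigma M_n$. As $\varepsilon\to0$ at fixed $a$, the first Born approximation gives, uniformly on the support of $\chi$,

$$
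\frac{|R|^2}{\varepsilon^2a}\to\frac{1}{a\kappa^2}\left|\int_0^a\cos(2Kx)\,e^{2i\kappa x}dx\right|^2 .
$$

As $a\to\infty$, the right-hand side tends to $\pi\delta(\kappa-K)/(4K^2)$. Hence $m^r\to h_n(M_n)=M_n$.

### 4.2. The largest shift at a given probability

The weak grating reflects a vanishing fraction of the packet. We now fix the probability $P$ and ask for the largest shift.

Let $0<P\le\frac12$. By the monotonicity established above, there is a unique level $h_*\ge0$ for which the set $\{h_n>h_*\}$ is an interval $(q_-,q_+)$ with $\int_{q_-}^{q_+}w_n\,dq=P$. Let $F_*$ be the indicator function of this interval.

We use the standard "bathtub" argument [21]. Any $0\le F\le1$ satisfies $(F_*-F)(h_n-h_*)\ge0$ at every point. Integrate this inequality with the weight $w_n$. If $F$ has probability $P$, the terms containing $h_*$ cancel, leaving an upper bound on $Pm$. Replacing $q$ by $-q$ in $F$ gives the same bound on $-Pm$. With Eq. (11), we obtain

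$$
\boxed{\;P\,|\langle y\rangle|\le\frac b2\sum_{j=0}^{|\ell|-1}\left[w_j(q_-)-w_j(q_+)\right]\;} \tag{32}
$$

For $P>\frac12$, the same argument applies to $1-F$, and the interval is the one with probability $1-P$. For $|\ell|=1$ and $P<\frac12$, the edges satisfy $q_-q_+=\frac12$, and the right-hand side is $b\,(e^{-q_-^2}-e^{-q_+^2})/(2\sqrt\pi)$.

To show that real potentials approach this bound, we use the following special case of the Faddeev-Marchenko characterization of scattering data [22, 23]. *Let $R(\kappa)$ be smooth and compactly supported on the real line, vanish near $\kappa=0$, and satisfy $R(-\kappa)=R^*(\kappa)$ and $|R|<1$. Then $R$ is the reflection amplitude of a real potential with $\int(1+|x|)|V|\,dx<\infty$.*

The optimal interval lies in $\kappa\ge\kappa_0$, where $\chi=1$. We can therefore choose such amplitudes with $|R|^2\to F_*$ almost everywhere on $\kappa>0$. By dominated convergence, the probability and the shift tend to the values that give equality in Eq. (32). Thus the bound is sharp for every $P\le\frac12$, and the optimal barrier is a mirror that reflects a single band of normal wavenumbers. For $P>\frac12$, the transmitted packet of the same mirror shows sharpness up to the removed tail.

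At $P=\frac12$ the interval is $(0,\infty)$. Integration in polar coordinates [Eq. (37) below] gives

$$
\sup|m|=\frac{2\,\Gamma(n+1/2)}{\pi\,\Gamma(n)}. \tag{33}
$$

For $|\ell|=1$ this equals $1/\sqrt\pi$, about 80% of $M_1$. Shifts comparable to the packet size therefore do not require an improbable scattering outcome.

## 5. Critical incidence and transmission resonances

### 5.1. Critical angle of a step potential

For the step (2), we introduce

$$
\kappa_c=\sqrt{2V_\infty},\qquad z=\frac{\kappa_c-\kappa_0}{\sigma},\qquad \eta=\sqrt{\frac{2\sigma}{\kappa_c}},\qquad u=q-z . \tag{34}
$$

The critical angle $\theta_c$ corresponds to $z=0$, and $\theta>\theta_c$ to $z>0$. We consider wide packets, $\eta\to0$, at fixed $n$ and bounded $z$.

For $u>0$, put $\kappa=\kappa_c\cosh\lambda$, so that $\lambda=2\,{\rm arsinh}(\eta\sqrt u/2)$. Then $R=e^{-2\lambda}$, $|T|^2=1-e^{-4\lambda}$, $\mu=\tanh\lambda$, and both amplitudes are real. The inequalities $x-x^3/6\le{\rm arsinh}\,x\le x$ and $x-x^2/2\le1-e^{-x}\le x$ give

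$$
0\le4\eta\sqrt u-|T|^2\le8\eta^2u+\tfrac16\eta^3u^{3/2}. \tag{35}
$$

For $u<0$, we have $|R|=1$ and $\varphi=-2\arccos(\kappa/\kappa_c)$, so that

$$
\partial_\kappa\varphi=\frac{2}{\kappa_c\eta\sqrt{|u|}}\left(1-\frac{\eta^2|u|}{4}\right)^{-1/2}.
$$

The last factor is $1+O(\eta^2|u|)$ on the whole range $0<\kappa<\kappa_c$. Since $w_n$ has Gaussian tails, these estimates can be integrated term by term.

The required integrals are

$$
I_n^{\nu}(z)=\int_0^\infty u^\nu w_n(z+u)\,du=\frac{\Gamma(\nu+1)}{\sqrt\pi}\,e^{-z^2}\sum_{j=0}^n\binom nj\frac{H_{2j-\nu-1}(z)}{4^j\,j!}. \tag{36}
$$

Here $\nu>-1$ is an index, and $H_c(z)=2^{c/2}e^{z^2/2}D_c(\sqrt2z)$ is the Hermite function, with $D_c$ the parabolic cylinder function.

To derive Eq. (36), note that by Eq. (9) the Fourier transform of $w_n$ is $e^{-\omega^2/4}L_n(\omega^2/4)$, where $L_n$ is the Laguerre polynomial. Hence $w_n=\sum_j\binom nj(4^jj!)^{-1}\partial_q^{2j}w_0$. For $n=0$, Eq. (36) is the integral representation of $H_{-\nu-1}$. The general case follows from $(e^{-z^2}H_c)'=-e^{-z^2}H_{c+1}$ [24].

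At $z=0$, integrating the density (7) in polar coordinates gives

$$
I_n^\nu(0)=\frac{\Gamma\!\left(\frac{\nu+1}2\right)\left(1+\frac\nu2\right)_n}{2\sqrt\pi\;n!}. \tag{37}
$$

We also put $J_n^\nu=I_n^{\nu+1}+zI_n^\nu$, which is the integral (36) with an extra factor $q$, and $J_{-1}^\nu=0$. For $\nu>0$ and $n\ge0$, Eq. (11) and integration by parts give $J_n^\nu=\frac\nu2\sum_{j\le n}I_j^{\nu-1}>0$.

We substitute these results into Eqs. (13)–(18) and use $|R|^2=1-|T|^2$. The reflected packet has

$$
m^r\simeq-4\eta\,J_{n-1}^{1/2}(z),\qquad Q^r\simeq-4\eta\,J_n^{1/2}(z),\qquad d^r\simeq\frac{2\,I_n^{-1/2}(-z)}{\kappa_c\eta}. \tag{38}
$$

The transmitted packet has $P^t\simeq4\eta\,I_n^{1/2}$ and, with all functions taken at $z$,

$$
m^t\simeq\frac{J_{n-1}^{1/2}}{I_n^{1/2}},\qquad Q^t\simeq\frac{J_n^{1/2}}{I_n^{1/2}},\qquad \langle x^t\rangle\simeq s\beta b\eta\,\frac{J_{n-1}^{1}}{I_n^{1/2}},\qquad \langle k_x^t\rangle\simeq\kappa_c\eta\,\frac{I_n^{1}}{I_n^{1/2}}. \tag{39}
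$$

The relative errors are $O(\eta)$, uniformly for bounded $z$. The term $d^r$ at $n=0$ is the wavepacket analogue of the Gaussian-beam results [11–13].

Exactly at the critical angle, Eq. (37) gives $d^r\simeq d_c$ and $m^r\simeq-\frac43n\sigma d_c$, where

$$
d_c=\frac{\Gamma(1/4)\,(3/4)_n}{n!\,\sqrt{2\pi\sigma\kappa_c}} .
$$

Equation (19) then becomes

$$
\langle\tau^r\rangle\simeq\frac{d_c}{k_0}\left(\cos\theta_c-\frac43\,\ell\gamma\sin\theta_c\right),\qquad \langle Y^r\rangle\simeq-d_c\left(\sin\theta_c+\frac43\,\frac\ell\gamma\cos\theta_c\right), \tag{40}
$$

with a relative error $O(\eta)$ in each term. Both displacements scale as $\sqrt{\Delta/k_0}$. For $\ell\gamma\tan\theta_c>3/4$, the vortex turns the delay into an advance.

The transmitted packet behaves differently:

$$
\langle y^t\rangle\simeq-\ell\,b\,\frac{\Gamma(5/4)\,(7/4)_{n-1}}{\Gamma(3/4)\,(5/4)_n}. \tag{41}
$$

It is displaced by a finite fraction of its size, however wide it is. For $|\ell|=1$, $m^t\simeq\Gamma(1/4)/[5\Gamma(3/4)]\approx0.59$, which is 84% of the universal limit $M_1$. In both channels, the ratio $m/Q$ at $\theta_c$ tends to $n/(n+\frac34)$, in place of the paraxial value $n/(n+1)$.

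### 5.2. Zeros of the reflection amplitude

Near a simple zero, we write $R=(\kappa-\kappa_*)\hat R(\kappa)$, where $\hat R$ is smooth and nonzero in a fixed neighbourhood of $\kappa_0$. The zero may be complex, $\kappa_*=\kappa_0+\sigma(z+i\zeta)$, and $z$ now denotes the detuning from it. Then

$$
F=\sigma^2|\hat R|^2\left[(q-z)^2+\zeta^2\right],\qquad F\,\partial_\kappa\varphi=\sigma\zeta|\hat R|^2+F\,\partial_\kappa\arg\hat R .
$$

Let $\sigma\to0$ at bounded $z$ and $\zeta$. The spectrum outside the neighbourhood is exponentially small, and the moments (11) give

$$
m\simeq-\frac{nz}{N},\qquad Q\simeq-\frac{(n+1)z}{N},\qquad \sigma d\simeq\frac{\zeta}{N},\qquad N=z^2+\zeta^2+\frac{n+1}{2}, \tag{42}
$$

with absolute errors $O(\sigma)$. These expressions have the Lorentzian form familiar from weak measurements [16–18], as anticipated in Ref. [10].

A rectangular barrier of height $V_0$ and width $a$ has real zeros, $\kappa_*^2=2V_0+(\pi j/a)^2$ with $j=1,2,\ldots$ Hence $\zeta=0$, the phase term $d$ stays bounded, and the resonant displacement of order $\Delta$ is entirely vortex-induced.

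The largest value allowed by Eq. (42) is $|m|=n/\sqrt{2(n+1)}$, reached at $\zeta=0$ and $z^2=(n+1)/2$. This weak-measurement maximum is not the true limit. By Eqs. (30) and (31), $M_n$ exceeds it by the factor $\sqrt2$, both for $n=1$ and as $n\to\infty$. For $|\ell|=1$, a resonance gives at most $|m|=1/2$, with probability $O(\sigma^2)$. The mirror of Eq. (33) gives the larger value $0.56$ with probability $1/2$.

## 6. Concluding remarks

We have obtained the exact centroid shifts and time delays of an elliptical Laguerre-Gaussian vortex at an arbitrary planar barrier. Compared with the first-order theory [10], there are three new conclusions.

First, the vortex-induced shift has a sharp limit that does not depend on the barrier. It is set by the peak of the incident packet's projected density, and it grows as $\sqrt{|\ell|}$. Second, the best shift at a given probability is produced by a single-band mirror, and it remains comparable to the packet size even at 50% efficiency. Finally, the singularities of the paraxial formulae conceal different finite laws. The displacement scales as $\sqrt{\Delta/k_0}$ for critical reflection, and as $\Delta$ for critical transmission and for reflection near a resonance.

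These results concern the centroids of packets with the spectrum (3), evolving under the linear Schrödinger equation. Near the limits, the scattered packets are strongly deformed, and their centroids need not coincide with vortex cores.

The bounds (28) and (32) use only that the amplitude depends on one wavevector component and has modulus at most one. They therefore also hold for absorbing planar barriers, and for any scalar Laguerre-Gaussian field of the form (3) passed through a passive filter with this property.
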